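\documentclass[oneside,english]{amsart}
\usepackage{geometry,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Crt}{\mathrm{Crt}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\bs}{\boldsymbol{\sigma}}

\begin{document}

\title{The complexity of spherical $p$-spin models - a short second moment argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Crt_N(u)$ count the critical points below level $Nu$ of the spherical pure
$p$-spin Hamiltonian, $p\geq3$. Subag proved that
\[
\E\{(\Crt_N(u))^2\}/(\E\{\Crt_N(u)\})^2\to1
\]
when $u$ lies between the ground state energy and the threshold energy. We give a short
proof of this theorem, based on the Kac-Rice formula and Gaussian hypercontractivity. It
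needs no large deviation estimates, no spectral asymptotics and no numerical
verification. The same proof covers every $u$ above the ground state energy, a range
for which Subag and Zeitouni obtained the result when $p\geq32$.
\end{abstract}

\maketitle

\section{Introduction}

Fix $p\geq3$ and let $J_{i_1,\dots,i_p}$ be independent standard Gaussian variables. The
spherical pure $p$-spin model of Crisanti and Sommers \cite{CS} is the random function
\[
H_N(\bs)=\frac1{N^{(p-1)/2}}\sum_{i_1,\dots,i_p=1}^N
J_{i_1,\dots,i_p}\sigma_{i_1}\cdots\sigma_{i_p}
\]
on the sphere of radius $\sqrt N$ in $\R^N$. For a Borel set $B\subset\R$, write
$\Crt_N(B)$ for the number of its critical points with $H_N(\bs)/N\in B$. Auffinger,
Ben Arous and \v{C}ern\'y \cite[Theorem 2.8]{ABC} computed the limit
\begin{equation}\label{eq:ABC}
\Theta_p(u)=\lim_{N\to\infty}\frac1N\log\E\{\Crt_N((-\infty,u))\}.
\end{equation}
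The function $\Theta_p$ has a unique zero, denoted by $-E_0(p)$, and is positive to the
right of it. This zero lies below the threshold $-E_\infty(p)=-2\sqrt{(p-1)/p}$.

The main theorem of Subag \cite[Theorem 1]{Subag} shows that the mean in \eqref{eq:ABC}
is also the typical value: for $u\in(-E_0(p),-E_\infty(p))$, the second moment of the
count is asymptotic to the square of its mean. Our purpose is to give a short,
self-contained proof. The threshold plays no part in it, so we state the result without
that restriction.

\begin{thm}\label{thm:main}
For every $p\geq3$ and every $u>-E_0(p)$,
\[
\lim_{N\to\infty}
\frac{\E\{(\Crt_N((-\infty,u)))^2\}}{(\E\{\Crt_N((-\infty,u))\})^2}=1.
\]
\end{thm}

Corollary 2 and Theorem 3 of \cite{Subag} follow at once.

\begin{cor}
For every $p\geq3$ and $u>-E_0(p)$, the ratio of $\Crt_N((-\infty,u))$ to its mean
tends to $1$ in $L^2$, and
$\frac1N\log\E\{(\Crt_N((-\infty,u)))^2\}\to2\Theta_p(u)$.
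\end{cor}

The proof in \cite{Subag} has two stages. The first finds the exponential growth rate of
the second moment, using large deviations for the spectral measure of a GOE matrix and an
optimization over an overlap and two energies, part of which is checked by computer.
The second refines this to constant order, using large deviations of the extreme
eigenvalues and concentration of linear statistics. Belius and Schmidt \cite{BS} later
found an analytic proof of the computer-assisted inequality, valid for general mixtures.
Subag and Zeitouni \cite{SZ}, building on the first stage, treated $u>-E_\infty(p)$ for
$p\geq32$, and conjectured that $p\geq3$ suffices; see also the survey \cite{Survey}.
To our knowledge, Theorem \ref{thm:main} is new for $3\leq p<32$ and $u>-E_\infty(p)$.

Our proof has a single stage. We bound the two-point Kac-Rice integrand directly by the
product of the one-point integrands, and never compute the asymptotics of a determinant.
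Hypercontractivity separates the two Hessians, and Jensen's inequality replaces the
optimization over energies. Apart from textbook facts, we quote only the Kac-Rice formula
and Nelson's inequality, both stated in the Appendix, and the positivity of
\eqref{eq:ABC} for $u>-E_0(p)$.

Several ingredients have earlier sources. The integration over the overlap, the block
form of the Hessians and the conditional law of the two energies come from \cite{Subag},
and are derived again below. The link between the first moment and a GOE spectrum is due
to Fyodorov \cite{Fyo} and to \cite{ABC}. Rotating the last row of the Hessian and
expanding along it is a step in \cite{SZ}. Exact formulas for the second moment of the
GOE characteristic polynomial appear in \cite{Kosters,BKL}. Lemma \ref{lem:alpha} is a
form of the inequality of \cite[Lemma 7]{Subag} and \cite{BS}, and the convexity step
that ends its proof is taken from \cite{BS}.

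Section \ref{sec:notation} fixes notation. Section \ref{sec:outline} describes the
argument and states four lemmas, which are proved in Sections
\ref{sec:KR}--\ref{sec:alpha}. Section \ref{sec:main} deduces Theorem \ref{thm:main}.

\section{Notation}\label{sec:notation}

Throughout, $N\geq5$ and
\[
n=N-1,\qquad q=p-1,\qquad \gamma=\sqrt{p/q},\qquad
c=\frac12-\frac{\gamma^2}4=\frac{q-1}{4q}.
\]
We write $\varphi$ for the standard Gaussian density, $\|\cdot\|_a$ for the $L^a$ norm
of a random variable, and $\omega_N=2\pi^{N/2}/\Gamma(N/2)$ for the area of the unit
sphere $\mathbb S^{N-1}$. Constants $C$ may change from line to line and never depend
on $N$.

The polynomial $f(\bs)=N^{-1/2}H_N(\sqrt N\bs)$ has covariance
$\langle\bs,\bs'\rangle^p$, and $\Crt_N(B)$ counts its critical points on
$\mathbb S^{N-1}$ with value in $\sqrt NB$. Let $[\Crt_N(B_1,B_2)]_2$ be the number of
ordered pairs $(\bs_1,\bs_2)$ of critical points with $f(\bs_i)\in\sqrt NB_i$ and
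overlap $\langle\bs_1,\bs_2\rangle\in[0,1)$.

A GOE matrix is a real symmetric matrix whose entries on and above the diagonal are
independent centered Gaussians, of variance $2$ on the diagonal and $1$ off it. Two GOE
matrices have \emph{correlation} $t$ if they are distributed as
$(G,tG+\sqrt{1-t^2}G')$, with $G,G'$ independent GOE matrices. Let $W$ be an infinite
GOE matrix and set
\[
D_k(x)=\det\big((W_{ij})_{i,j\leq k}+xI\big),\qquad h_k(x)=\E|D_k(x)|.
\]
The function $h_k$ is positive, continuous and even. For a symmetric matrix $G$ of size
$n-1$, a vector $z\in\R^{n-1}$ and $x,b\in\R$, put
\[
M(G,x,z,b)=\begin{pmatrix}G+xI&z\\ z^T&b\end{pmatrix}.
\]

Finally, we use the following functions of an overlap $r\in[0,1)$:
\begin{gather*}
t=r^{p-2},\qquad S=1+r^2+\cdots+r^{2q-2},\qquad \kappa=r^p-qt(1-r^2),\\
\lambda_\pm=\frac{(1-r^2)(S\pm qt)}{1\mp\kappa},\qquad
F=\Big(\frac{S}{(1-r^2)(1-\kappa^2)}\Big)^{1/2}.
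\end{gather*}
The inequality of arithmetic and geometric means gives $qt<S$. Since
$S(1-r^2)=1-r^{2q}$, it follows that $-1<\kappa\leq r^p$ and $\lambda_\pm>0$. Moreover,
$\kappa\to1$ as $r\to1$, so $1+\kappa$ is bounded away from $0$ and
\begin{equation}\label{eq:F}
F\leq C/(1-r).
\end{equation}

\section{Outline of the proof and auxiliary results}\label{sec:outline}

We start from the Kac-Rice formulas for the two moments, proved in Section \ref{sec:KR}.
The first comes with a Gaussian bound, obtained by comparison with the case $p=2$.

\begin{lem}\label{lem:first}
For any Borel set $B$,
\[
\E\{\Crt_N(B)\}=\int_{\sqrt NB}\rho_p(s)\,ds,\qquad
\rho_p(s)=\omega_N\Big(\frac q{2\pi}\Big)^{n/2}h_n(\gamma s)\varphi(s).
\]
Both the supremum and the integral of $e^{cs^2}\rho_p(s)$ over $\R$ are at most
$N^2q^{n/2}$.
\end{lem}

\begin{lem}\label{lem:second}
For any Borel sets $B_1,B_2$,
\[
\E\{[\Crt_N(B_1,B_2)]_2\}=\omega_N\omega_{N-1}\Big(\frac q{2\pi}\Big)^{n}
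\int_0^1FS^{-n/2}\,
\E_r\Big\{\prod_{i=1,2}|\det M_i|\,\mathbf 1\{U_i\in\sqrt NB_i\}\Big\}\,dr,
\]
where $M_i=M(G_i,x_i,z_i,b_i)$ and $x_i=-\gamma U_i$. Under $\E_r$, the three groups
$(G_1,G_2)$, $(z_1,z_2)$ and $(U_1,U_2,b_1,b_2)$ are independent, centered and Gaussian,
with the following properties.
\begin{enumerate}
\item $G_1,G_2$ are GOE matrices with correlation $t$. Each $z_i$ has law $N(0,vI)$,
where $v=1-qt^2/S$.
\item The covariance matrix of $U=(U_1,U_2)$ has eigenvectors $(1,\pm1)$ with
eigenvalues $\lambda_\pm$, and $\lambda_-\leq1-r^p$.
\item $v+\E_r\{b_i^2\}\leq C(1-r)$.
\item For $r\leq r_0<1$ and $s\in\R^2$,
$\E_r\{(b_i-x_i)^2\,|\,U=s\}\leq2+C(r_0)r^2|s|^2$.
\end{enumerate}
\end{lem}

The next lemma, proved in Section \ref{sec:det}, separates the two determinants. Its
cost $n^{8t}$ tends to $1$ for overlaps of order $n^{-1/2}$, and is at worst polynomial.
The last rows are held fixed, so their joint law will never be needed.

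\begin{lem}\label{lem:det}
There is a sequence $\epsilon_n\to0$ in $[0,1]$ with the following property. Let
$G_1,G_2$ be GOE matrices of size $n-1$ with correlation $t\in[0,1]$. For any
deterministic $x_i,z_i,b_i$,
\[
\E\Big\{\prod_{i=1,2}|\det M(G_i,x_i,z_i,b_i)|\Big\}\leq n^{8t}\prod_{i=1,2}w_ih_n(x_i),
\]
where $w_i=\beta_i+\epsilon_n|b_i-\beta_ix_i|$ and $\beta_i=|z_i|^2/(n-1)$.
\end{lem}

What remains is the dependence between the two energies. It is measured by
$\alpha=1-1/\lambda_+$, which we bound in Section \ref{sec:alpha}.

\begin{lem}\label{lem:alpha}
For $r\in[0,1)$ we have $0\leq\alpha\leq c\log S/\log q\leq c$. As $r\to0$,
$\alpha=O(r^3)$.
\end{lem}

The lemmas fit together as follows. Let $K$ be $N^2q^{n/2}$ divided by the mean number of
critical points being counted. Since that mean grows exponentially,
$K\leq q^{(1-\delta)n/2}$ for some $\delta>0$. By Lemma \ref{lem:first} and Jensen's
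inequality, the dependence between the energies costs a factor $K^{\alpha/c}$. By Lemma
\ref{lem:alpha}, the weight of the overlap $r$ is then
\[
S^{-n/2}K^{\alpha/c}\leq S^{-\delta n/2}.
\]
This is a Gaussian bound in $\sqrt n\,r$, and dominated convergence finishes the proof.
Overlaps near $1$, where $F$ is singular, are handled by the Cauchy-Schwarz inequality.

\section{Proofs of Lemmas \ref{lem:first} and \ref{lem:second}}\label{sec:KR}

We expand $f$ around a great circle, allowing for the moment any $p\geq2$. For
$y\in\R^{n-1}$ write
\[
f(y,\cos\theta,\sin\theta)=g(\theta)+\sqrt p\,\langle\xi(\theta),y\rangle
+\tfrac12\sqrt{pq}\,\langle y,G(\theta)y\rangle+O(|y|^3),
\]
with $G(\theta)$ symmetric. The left-hand side has covariance
$(\cos(\theta-\theta')+\langle y,y'\rangle)^p$. Comparing coefficients shows that
$g,\xi_1,\dots,\xi_{n-1},G$ are independent stationary Gaussian processes. The covariance
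function of $g$ is $\cos^p\theta$, that of each $\xi_j$ is $\cos^q\theta$, and
$G(0),G(\theta)$ are GOE matrices with correlation $\cos^{p-2}\theta$.

By homogeneity, the spherical Hessian of $f$ is its Euclidean Hessian restricted to the
tangent space, minus $pfI$. Hence the spherical gradient and Hessian at
$(0,\cos\theta,\sin\theta)$ are
\begin{equation}\label{eq:jet}
\nabla f=(\sqrt p\,\xi,\ g'),\qquad
\nabla^2f=\sqrt{pq}\;M\big(G,\ -\gamma g,\ \xi'/\sqrt q,\ g''/\sqrt{pq}\big).
\end{equation}

\subsection{Proof of Lemma \ref{lem:first}}

At a fixed $\theta$, the variables $g$, $g'$, $\xi_j$, $\xi_j'/\sqrt q$ and
$(g''+pg)/\sqrt{pq}$ are independent, with variances $1,p,1,1$ and $2$. Thus
$\nabla f\sim N(0,pI)$ and $\nabla^2f/\sqrt{pq}$ is a GOE matrix minus $\gamma fI$, where
$f$, $\nabla f$ and the GOE matrix are independent. The formula for $\rho_p$ now follows
from \eqref{eq:KR}, for every $p\geq2$. In particular,
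\begin{equation}\label{eq:p2}
e^{cs^2}\rho_p(s)=q^{n/2}\rho_2(\gamma s/\sqrt2).
\end{equation}

For $p=2$, $f$ is the quadratic form of the matrix $A=(J+J^T)/2$, whose eigenvalues are
almost surely simple. Each eigenvalue is the value of $f$ at exactly two critical
points, so $\int\rho_2=2N$. The variable $\operatorname{tr}A/N\sim N(0,1/N)$ is
independent of the traceless part of $A$. Each ordered eigenvalue therefore has density
at most $\sqrt{N/2\pi}$, and $\rho_2\leq2N\sqrt{N/2\pi}$. Both bounds in the lemma follow
from \eqref{eq:p2}.\qed

\subsection{Proof of Lemma \ref{lem:second}}

Consider the points of the circle with angles $0$ and $\theta\in(0,\pi/2]$, and let
$r=\cos\theta$. Differentiating the covariance functions gives
\begin{gather*}
\E\{g'(0)g(\theta)\}=-\E\{g(0)g'(\theta)\}=pr^q\sin\theta,\qquad
\E\{g'(0)g'(\theta)\}=p\kappa,\\
\E\{\xi_j'(0)\xi_j(\theta)\}=-\E\{\xi_j(0)\xi_j'(\theta)\}=qt\sin\theta .
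\end{gather*}
The two gradients consist of $n-1$ independent pairs with correlation $r^q$ and one pair
with correlation $\kappa$. So they are jointly non-degenerate, and their density at $0$ is
\[
(2\pi p)^{-n}(1-r^{2q})^{-(n-1)/2}(1-\kappa^2)^{-1/2}.
\]
Non-degeneracy for negative overlaps follows by reflecting one of the points.

Apply \eqref{eq:KR} to $f(\bs_1)+f(\bs_2)$ on the manifold of pairs with
$\bs_1\neq\pm\bs_2$. The volume of the pairs with overlap in $dr$ is
$\omega_N\omega_{N-1}(1-r^2)^{(n-2)/2}dr$. By rotation invariance and \eqref{eq:jet} we
obtain the stated formula. Here $(U_i,G_i,z_i,b_i)$ are the values of
$(g,G,\xi'/\sqrt q,g''/\sqrt{pq})$ at the two angles, conditioned on $\xi$ and $g'$
vanishing at both. This conditioning preserves the independence of
$g,\xi_1,\dots,\xi_{n-1},G$. It remains to check the four properties.

(1) The process $G$ is unaffected by the conditioning, and Gaussian regression gives
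$v=1-qt^2(1-r^2)/(1-r^{2q})=1-qt^2/S$.

(2) The two pairs $(g(0)\pm g(\theta),\ g'(0)\mp g'(\theta))$ are independent of each
other. Hence the conditional variance of $(g(0)\pm g(\theta))/\sqrt2$ is
\[
1\pm r^p-\frac{pr^{2q}(1-r^2)}{1\mp\kappa}
=\frac{1-r^{2q}\pm qt(1-r^2)}{1\mp\kappa}=\lambda_\pm.
\]
The first expression shows that $\lambda_-\leq1-r^p$.

(3) Let $\psi$ be $\xi_j$ or $g'$. Given $\psi(0)$ and $\psi(\theta)$, the variance of
$\psi'(0)$ is at most
\[
\E\Big\{\Big(\psi'(0)-\frac{\psi(\theta)-\psi(0)}\theta\Big)^2\Big\}
\leq C\theta^2\leq C(1-r),
\]
and the same holds for $\psi'(\theta)$.

(4) The variable $b_i-x_i$ is a value of $(g''+pg)/\sqrt{pq}$, whose variance before
conditioning is $2$. Given $(g(0),g(\theta),g'(0),g'(\theta))=(s_1,s_2,0,0)$, its
variance is at most $2$ and its mean has the form $\langle\ell_i(r),s\rangle$. The
covariance matrix of these four variables is invertible by (2), so $\ell_i$ is smooth on
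$[0,1)$. Since $p\geq3$, the function $\cos^p$ vanishes at $\pi/2$ together with its
first two derivatives. Thus, at $r=0$, the pair $(g(0),g(\theta))$ is independent of the
values of $g'$ and $g''+pg$ at both angles. It follows that $\ell_i(0)=0$, and
$|\ell_i(r)|\leq C(r_0)r$ on $[0,r_0]$.\qed

\section{Proof of Lemma \ref{lem:det}}\label{sec:det}

We omit the argument $x$. All estimates in this section are uniform in $x\in\R$.

\subsection{Comparison of the first two moments}

We first show that
\begin{equation}\label{eq:L2}
\|D_n\|_2\leq n^2h_n\qquad(n\geq3).
\end{equation}
Let $\He_k$ be the monic Hermite polynomials for the weight $\varphi$. Recall that
$\He_k(x)$ is the sum, over the involutions of $k$ points, of the product of a factor $x$
for each fixed point and a factor $-1$ for each transposition.

Expand $D_n$ over permutations. A fixed point contributes $x+W_{ii}$, and a
transposition, with its sign, contributes $-1-(W_{ij}^2-1)$. Multiplying out, we get
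\[
D_n=\sum_{A\subset\{1,\dots,n\}}\He_{n-|A|}\sum_{\pi\in\mathrm{Sym}(A)}
\mathrm{sgn}(\pi)W_\pi .
\]
Here $W_\pi$ is the product, over the cycles of $\pi$, of $W_{ii}$, $W_{ij}^2-1$ or
$W_{i_1i_2}\cdots W_{i_li_1}$, according as the cycle has length $1$, $2$ or $l\geq3$.
Each $W_\pi$ is a product of Hermite polynomials in distinct independent entries. So
$W_\pi$ and $W_{\pi'}$ are orthogonal, unless $\pi'$ is obtained from $\pi$ by reversing
some cycles, in which case the two terms coincide. In particular, $\E\{D_n\}=\He_n$.

A cycle of length $1$ or $2$ gives a factor of variance $2$. A longer cycle gives a
factor of variance $1$ and has two orientations. For $|A|=k$, the inner sum therefore has
second moment $\sum_\pi2^{\#\text{cycles}(\pi)}=(k+1)!$. By the Christoffel-Darboux
formula,
\begin{align*}
\E\{D_n^2\}&=\sum_{k=0}^n\binom nk(k+1)!\,\He_{n-k}^2
\leq(n+1)!\sum_{j=0}^n\frac{\He_j^2}{j!}\\
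&=(n+1)\big(\He_n^2+n^2\He_{n-1}^2-n(n-1)\He_n\He_{n-2}\big).
\end{align*}
Now $|\He_k|=|\E\{D_k\}|\leq h_k$. Also, $D_k$ is $W_{kk}D_{k-1}$ plus a term not
involving $W_{kk}$, so the symmetry of $W_{kk}$ gives
$h_k\geq\E|W_{kk}|\,h_{k-1}\geq h_{k-1}$. Hence $\E\{D_n^2\}\leq2n^2(n+1)h_n^2$, which
proves \eqref{eq:L2}.

\subsection{Comparison of consecutive dimensions}

Define $\epsilon_n=\sup_xh_{n-1}(x)/h_n(x)\leq1$. We claim that $\epsilon_n\to0$.

Fix $m>0$. Adding $m$ to $W_{nn}$ turns $D_n$ into $D_n+mD_{n-1}$. By a Gaussian change
of measure and the symmetry between the diagonal entries,
\[
\E|D_n+mD_{n-1}|=\E\{|D_n|L\},\qquad L=\frac1n\sum_{i=1}^ne^{mW_{ii}/2-m^2/4}.
\]
The variable $L$ is an average of i.i.d.\ variables with mean $1$ and finite moments of
all orders, so $\E\{(L-1)^{12}\}\leq C(m)n^{-6}$. Since $L\leq2+(L-1)^6$, the
Cauchy-Schwarz inequality and \eqref{eq:L2} give
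\[
mh_{n-1}\leq h_n+\E\{|D_n|L\}\leq3h_n+C(m)n^{-3}\|D_n\|_2\leq(3+C(m)/n)h_n.
\]
Thus $\limsup\epsilon_n\leq3/m$. As $m$ is arbitrary, the claim follows.

\subsection{Conclusion}

Fix $z$ and $b$, let $\beta=|z|^2/(n-1)$, and let $G$ be a GOE matrix. Rotate $z$ onto
the last coordinate axis, which preserves the law of $G$, and expand along the last row.
This gives
\[
\det M(G,x,z,b)\overset{d}{=}bD_{n-1}-|z|^2D_{n-2}=\beta Y+(b-\beta x)D_{n-1},
\]
where $Y=xD_{n-1}-(n-1)D_{n-2}$. If $z\sim N(0,I)$ and $b\sim N(x,2)$ are instead random
and independent, the left-hand side has the law of $D_n$. Averaging over them, Jensen's
inequality gives $\|Y\|_{1+t}\leq\|D_n\|_{1+t}$.

By H\"older's inequality with $\eta=2t/(1+t)$ and by \eqref{eq:L2}, for $k=n-1,n$,
\[
\|D_k\|_{1+t}\leq\|D_k\|_1^{1-\eta}\|D_k\|_2^{\eta}\leq n^{4t}h_k.
\]
Therefore, for fixed $z$ and $b$,
\[
\|\det M(G,x,z,b)\|_{1+t}\leq n^{4t}\big(\beta+\epsilon_n|b-\beta x|\big)h_n(x).
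\]
The lemma follows by applying Nelson's inequality \eqref{eq:Nelson} to $(G_1,G_2)$.\qed

\section{Proof of Lemma \ref{lem:alpha}}\label{sec:alpha}

We have $(1-r^2)(S+qt)-(1-\kappa)=r^2t(1-t)$ and $(1-r^2)(S-1)=r^2(1-t^2)$. Hence
\[
\alpha=\frac{t(S-1)}{(1+t)(S+qt)},
\]
which is non-negative and $O(r^3)$. Since $1+t\geq2\sqrt t$ and $S+qt\geq2\sqrt{qtS}$,
\[
\alpha\leq\frac{S-1}{4\sqrt{qS}}=\frac{\sinh(\frac12\log S)}{2\sqrt q}
\leq\frac{\sinh(\frac12\log q)}{2\sqrt q}\cdot\frac{\log S}{\log q}
=c\,\frac{\log S}{\log q}.
\]
The second inequality holds because $1\leq S\leq q$ and $\sinh$ is convex on
$[0,\infty)$.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $B=(-\infty,u)$ and $Z=\Crt_N(B)$. Since $f(-\bs)=(-1)^pf(\bs)$, reflecting the
second point of each pair with negative overlap gives
\[
Z^2\leq2Z+[\Crt_N(B,B)]_2+[\Crt_N(B,(-1)^pB)]_2 .
\]
We know that $\E Z\to\infty$ and $\E\{Z^2\}\geq(\E Z)^2$. So it suffices to prove, for
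$B_1=B$ and $B_2=\pm B$, that
\begin{equation}\label{eq:goal}
\limsup_{N\to\infty}\frac{\E\{[\Crt_N(B_1,B_2)]_2\}}{(\E Z)^2}\leq\frac12.
\end{equation}

Put $K=N^2q^{n/2}/\E Z$. Since $\Theta_p(u)>0$, there is $\delta\in(0,1)$ such that, for
large $N$,
\begin{equation}\label{eq:K}
1\leq K\leq q^{(1-\delta)n/2}.
\end{equation}
As $\rho_p$ is even, both $\nu_i=\rho_p\mathbf 1_{\sqrt NB_i}/\E Z$ are probability
densities. Lemma \ref{lem:first} and Jensen's inequality give
\begin{equation}\label{eq:nu}
\nu_i(s)\leq Ke^{-cs^2},\qquad
\int e^{ys^2}\nu_i(s)\,ds\leq K^{y/c}\quad(0\leq y\leq c).
\end{equation}

In the formula of Lemma \ref{lem:second}, condition on everything except $(G_1,G_2)$ and
apply Lemma \ref{lem:det}. Using $t\leq r$ and the expression for $\rho_p$, we find that
the ratio in \eqref{eq:goal} is at most
\begin{equation}\label{eq:int}
\frac{\omega_{N-1}}{\omega_N}\int_0^1FS^{-n/2}n^{8r}\Phi(r)\,dr,\qquad
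\Phi(r)=\E_r\Big\{\prod_{i=1,2}w_i\frac{\nu_i(U_i)}{\varphi(U_i)}\Big\}.
\end{equation}
Here $\omega_{N-1}/\omega_N\sim\sqrt{n/2\pi}$. Each $\beta_i$ is distributed as
$v\chi^2_{n-1}/(n-1)$ and is independent of $(U,b_1,b_2)$. We split the integral at a
point $r_0<1$, independent of $N$, chosen so that
\begin{equation}\label{eq:r0}
\lambda_-\leq c\delta/2\quad\text{and}\quad S\geq q^{1-\delta^2/2}
\qquad\text{for }r>r_0.
\end{equation}

\subsection{Overlaps in $[0,r_0]$}

Let $\tau=\sqrt n\,r$. Since $0\leq1-v\leq qr$, we have
$\|1-\beta_i\|_2\leq C(1+\tau)/\sqrt n$ and $\|\beta_i\|_2\leq1+C/\sqrt n$. Write
$b_i-\beta_ix_i=(b_i-x_i)+(1-\beta_i)x_i$. By part (4) of Lemma \ref{lem:second},
\[
\big(\E_r\{w_i^2\,|\,U=s\}\big)^{1/2}
\leq1+\frac C{\sqrt n}+C\epsilon_n\Big(1+(1+\tau)\frac{|s|}{\sqrt n}\Big).
\]
Hence, for some sequence $\eta_n\to0$ that does not depend on $r$ or $s$,
\[
\E_r\{w_1w_2\,|\,U=s\}\leq\exp\{\eta_n(1+\tau)(1+|s|^2/n)\}.
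\]
Since $\lambda_-\leq1\leq\lambda_+$, the density of $U$ at $s$ is at most
$(\lambda_+\lambda_-)^{-1/2}e^{\alpha|s|^2/2}\varphi(s_1)\varphi(s_2)$. The resulting
bound on $\Phi(r)$ is a product of two one-dimensional integrals. We apply \eqref{eq:nu}
to each, with $y=\alpha/2+\eta_n(1+\tau)/n$, which is at most $c$ for large $n$. As
$\log K=O(n)$ and $n^{8r}=e^{8\tau\log n/\sqrt n}$, we obtain, uniformly in $r\leq r_0$,
\begin{equation}\label{eq:bound}
FS^{-n/2}n^{8r}\Phi(r)\leq
\frac F{\sqrt{\lambda_+\lambda_-}}\,S^{-n/2}K^{\alpha/c}\,e^{o(1)(1+\tau)}.
\end{equation}

The prefactor $F/\sqrt{\lambda_+\lambda_-}$ is continuous on $[0,r_0]$ and equals $1$ at
$r=0$. For fixed $\tau$, we have $S^{-n/2}\to e^{-\tau^2/2}$, and $K^{\alpha/c}\to1$
because $\alpha=O(n^{-3/2})$. So the right-hand side of \eqref{eq:bound} tends to
$e^{-\tau^2/2}$. By \eqref{eq:K} and Lemma \ref{lem:alpha},
\[
S^{-n/2}K^{\alpha/c}\leq S^{-\delta n/2}\leq(1+r^2)^{-\delta n/2}
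\leq e^{-\delta\tau^2/4},
\]
so for large $n$ it is also bounded by $Ce^{\tau-\delta\tau^2/4}$. By dominated
convergence, the contribution of $[0,r_0]$ to \eqref{eq:int} is at most
\[
\frac1{\sqrt{2\pi}}\int_0^\infty e^{-\tau^2/2}\,d\tau+o(1)=\frac12+o(1).
\]

\subsection{Overlaps in $(r_0,1)$}

Each $U_i$ has variance $(\lambda_++\lambda_-)/2\geq1/2$. Part (3) of Lemma
\ref{lem:second} and Gaussian regression of $b_i$ on $U_i$ therefore give
\[
\E_r\{w_i^2\,|\,U_i=s\}\leq C(1-r)(1+s^2).
\]
By Lemma \ref{lem:alpha} and \eqref{eq:r0},
\[
1-\frac1{\lambda_++\lambda_-}\leq\alpha+\lambda_-\leq(1+\delta/2)c,
\]
so the density of $U_i$ is at most $Ce^{(1+\delta/2)cs^2}\varphi(s)^2$. Using the
Cauchy-Schwarz inequality, and then both parts of \eqref{eq:nu},
\begin{align*}
\Phi(r)&\leq\max_{i=1,2}\E_r\Big\{w_i^2\frac{\nu_i(U_i)^2}{\varphi(U_i)^2}\Big\}\\
&\leq C(1-r)\max_{i=1,2}\int e^{(1+\delta)cs^2}\nu_i(s)^2\,ds
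\leq C(1-r)K^{1+\delta}.
\end{align*}
The factor $1-r$ cancels the singularity in \eqref{eq:F}. By \eqref{eq:K} and
\eqref{eq:r0}, the contribution of $(r_0,1)$ to \eqref{eq:int} is at most
\[
Cn^9q^{-(1-\delta^2/2)n/2}\,q^{(1-\delta^2)n/2}=Cn^9q^{-\delta^2n/4},
\]
which tends to $0$. This proves \eqref{eq:goal}, and with it the theorem.\qed

\begin{rem}
The set $B$ entered the proof only through \eqref{eq:K}. Theorem \ref{thm:main}
therefore holds with $(-\infty,u)$ replaced by any Borel sets $B_N$ such that
$\liminf\frac1N\log\E\{\Crt_N(B_N)\}>0$.
\end{rem}

\section{Appendix: two standard results}

\subsection*{The Kac-Rice formula}
Let $\psi$ be a smooth Gaussian function on a Riemannian manifold $\mathcal M$, such that
$\nabla\psi(x)$ has a non-degenerate law at every point. Let $V$ be a continuous
$\R^k$-valued field, jointly Gaussian with $\psi$. Then, for every Borel set
$A\subset\R^k$,
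\begin{multline}\label{eq:KR}
\E\,\#\{x:\nabla\psi(x)=0,\ V(x)\in A\}\\
=\int_{\mathcal M}\varphi_{\nabla\psi(x)}(0)\,
\E\big\{|\det\nabla^2\psi(x)|\,\mathbf 1\{V(x)\in A\}\,\big|\,\nabla\psi(x)=0\big\}\,dx,
\end{multline}
where $\varphi_{\nabla\psi(x)}$ is the density of $\nabla\psi(x)$. This is
\cite[Theorems 6.2 and 6.4, Proposition 6.5]{AW}, applied in charts. The formula is given
there for bounded continuous weights, and extends to indicators because both sides are
measures in $A$.

\subsection*{Nelson's inequality}
Let $X,X'$ be independent copies of a centered Gaussian vector and let $t\in[0,1]$. For
any measurable $\phi_1,\phi_2\geq0$,
\begin{equation}\label{eq:Nelson}
\E\big\{\phi_1(X)\,\phi_2\big(tX+\sqrt{1-t^2}\,X'\big)\big\}
\leq\|\phi_1(X)\|_{1+t}\,\|\phi_2(X)\|_{1+t}.
\end{equation}
This is the dual form of the hypercontractive estimate \cite{Nelson}, by which the
Ornstein-Uhlenbeck operator with correlation $t$ is a contraction from $L^{1+t}$ to
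$L^{1+1/t}$.

\end{document}
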